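# A short proof of the Lachièze-Rey–Peccati limit theorem for rescaled Poisson U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lachièze-Rey and Peccati proved a quantitative central limit theorem for U-statistics of marked Poisson processes with rescaled stationary kernels. We prove it from the Mecke formula and Stein's lemma, computing only second moments. The proof uses no Malliavin calculus, chaos expansion, product formula or diagrams. It goes through a Lyapunov-type inequality valid on any finite measure space, and it shows that the weighted decay hypothesis of the original theorem is unnecessary.

## 1. The theorem and its history

Let $(M,\nu)$ be a probability space of marks. Equip $Y=\mathbb R^d\times M$ with $\rho=\ell\otimes\nu$, where $\ell$ is Lebesgue measure. Translations and dilations act on the spatial coordinate only. A function $f$ on $Y^n$ is *stationary* if it is invariant under simultaneous translation of all its arguments. Its integral per unit volume is then
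$$
\langle f\rangle=\int_{M\times Y^{n-1}} f\big((0,a),x\big)\,\nu(da)\,\rho^{n-1}(dx).
$$

Fix a Borel set $X\subset\mathbb R^d$ with $0<\ell(X)<\infty$, and a measurable, symmetric, stationary kernel $h:Y^k\to\mathbb R$. Let $\eta_\lambda$ be a Poisson process on $X\times M$ with intensity $\lambda\rho$. Given $\alpha=\alpha_\lambda>0$, put
$$
F_\lambda=\sum_{x\in(\eta_\lambda)^k_{\ne}}h(\alpha x),\qquad m=\lambda\alpha^{-d}.
$$
The sum runs over ordered $k$-tuples of distinct points. For $f$ on $Y^k$ and $x\in Y^i$, write $P_if(x)=\int f(x,y)\,\rho^{k-i}(dy)$. Our only integrability hypothesis is
$$
\big\langle (P_i|h|)^p\big\rangle<\infty\qquad(1\le i\le k,\ \ p=2,4). \tag{H}
$$

We write $\widetilde F=(F-\mathbb EF)/\sqrt{\operatorname{Var}F}$. The symbol $N$ denotes a standard normal variable and $d_W$ the Wasserstein distance. Asymptotics refer to $\lambda\to\infty$.

**Theorem 1.** *Assume* (H).

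**(a)** *Suppose that $\alpha\to\infty$ and $\langle h^2\rangle>0$. Then*
$$
\operatorname{Var}F_\lambda\asymp\alpha^d\max(m^k,m^{2k-1}) \tag{1}
$$
*holds if and only if $\limsup m<\infty$ or $\langle(P_1h)^2\rangle>0$. In particular, it holds if $h\ge0$.*

**(b)** *Whenever* (1) *holds, there is a constant $C$ such that, for all large $\lambda$,*
$$
d_W(\widetilde F_\lambda,N)\le C\,\alpha^{-d/2}\max(m^{-1},m^{-k})^{1/2}. \tag{2}
$$

### Comparison with the original statement

The main theorem of Lachièze-Rey and Peccati [LP2, Theorem 6.2] asserts (1) together with
$$
d_W(\widetilde F_\lambda,N)\le C\alpha^{-d/2}\max\big(1,m^{-k},m^{-2(k-1)}\big)^{1/2}.
$$
This bound follows from (2).

They assume that $|h|$ has *rapidly decreasing projections*. This means that (H) holds with the extra weight $\prod_{j=2}^i\kappa(t_j-t_1)^{-1}\ge1$, where the $t_j$ are the spatial coordinates and $0<\kappa\le1$ is some probability density. They also impose regularity conditions on $X$ and a further integrability condition, their Assumption 2.2(3). Their hypotheses therefore imply (H).

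The conditions $\alpha\to\infty$ and $h\ne0$ are implicit in [LP2] and are used in the proof there. For signed kernels, the printed statement also omits a non-degeneracy condition, without which (1) is false (see Section 4). Part (a) identifies the exact condition. Thus Theorem 1 covers every case in this setting in which the original statement is true.

### Previous proofs

The proof in [LP2] combines four ingredients:

1. the chaos expansion of a U-statistic, due to Reitzner and Schulte [RS];
2. the Malliavin–Stein inequality of Peccati, Solé, Taqqu and Utzet [PSTU];
3. its conversion, by the product formula, into a bound by contraction norms [LP1];
4. a long weighted estimate of those norms [LP2, Lemma 4.9].

The general bound of [RS] uses sums over partitions of the variables of four kernels in place of contractions. Kolmogorov versions of these bounds are due to Schulte [S] and to Eichelsbacher and Thäle [ET].

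The survey of Lachièze-Rey and Reitzner [LR] states the theorem with the rate (2), also in Kolmogorov distance. It assumes weighted decay and non-vanishing of all projections, and relies on the proof in [LP2]. I do not claim the rate as new, and I treat only the Wasserstein distance, as [LP2] does.

Later general tools include second-order Poincaré inequalities [LPS, TY] and fourth moment theorems [DVZ, DP, Z]. These rest on Malliavin operators or the chaos expansion. Applying them still requires moments above the second of the statistic or its increments.

### What is new

We replace all four ingredients by Theorem 2 below, which to my knowledge is new.

The Stein step in its proof is the classical size-bias argument of Baldi, Rinott and Stein [BRS] and Goldstein and Rinott [GR], used here with signed weights. Chen, Röllin and Xia [CRX] give its Palm form. The same coupling has been used for Poisson approximation of U-statistics [P, PS].

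The new observation is that both resulting error terms are bounded by moments of the marginals of $|h|$, with no geometric input. Stationarity is needed only to evaluate these moments.

The proof of Theorem 1 quotes two textbook facts.

**Mecke formula** [LaP, Theorem 4.4]. Let $\eta$ be a Poisson process with finite intensity $\mu$, and write $\delta_x=\delta_{x_1}+\dots+\delta_{x_n}$. For measurable $G$,
$$
\mathbb E\sum_{x\in\eta^n_{\ne}}G(x,\eta)=\int\mathbb E\,G(x,\eta+\delta_x)\,\mu^n(dx),
$$
provided that $G\ge0$ or that the right side is finite for $|G|$.

**Stein's lemma** [CGS, Lemma 2.4]. For integrable $W$,
$$
d_W(W,N)\le\sup_g\big|\mathbb E[g'(W)-Wg(W)]\big|,
$$
where the supremum is over $g$ with $|g|\le2$, $|g'|\le1$ and $g'$ Lipschitz with constant at most $2$.

## 2. A Lyapunov bound for Poisson U-statistics

Let $\eta$ be a Poisson process on a measurable space $Z$ with finite intensity measure $\mu$. In this section all integrals are taken against powers of $\mu$, and $\lesssim$ hides constants depending only on $k$.

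For symmetric $f\in L^2(\mu^n)$, define its U-statistic and its marginals by
$$
U(f)=\sum_{x\in\eta^n_{\ne}}f(x),\qquad f_i(x)=\int_{Z^{n-i}}f(x,y)\,dy\quad(x\in Z^i,\ 0\le i\le n).
$$
Sums and integrals over zero variables are omitted. Thus $f_n=f$, and the Mecke formula gives $f_0=\mathbb EU(f)$.

**Theorem 2.** *Let $h\in L^2(\mu^k)$ be symmetric, let $F=U(h)$, and suppose $\sigma^2=\operatorname{Var}F>0$. Let $H_i$ be the $i$-th marginal of $|h|$, and put $L_p=\sum_{i=1}^k\int H_i^p$. Then*
$$
d_W(\widetilde F,N)\lesssim\frac{L_3}{\sigma^3}+\frac{\sqrt{L_4}}{\sigma^2}.
$$

**Proof.**

*Step 1: add a whole tuple of points.* Take $f$ as above. For $x\in Z^n$, let $\Delta_x$ be the change in $U(f)$ when $x_1,\dots,x_n$ are added to $\eta$. Sort the new terms by the set $S$ of added points that they use. With $(n)_i=n!/(n-i)!$, this gives
$$
\Delta_x=\sum_{\emptyset\ne S\subset\{1,\dots,n\}}(n)_{|S|}\,U\big(f(x_S,\cdot)\big). \tag{3}
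$$
Hence, with $c_{n,i}=\binom ni(n)_i$,
$$
T:=\int f(x)\Delta_x\,dx=\sum_{i=1}^nc_{n,i}\,U(\varphi^{(i)}),\qquad
\varphi^{(i)}(y)=\int_{Z^i}f_i(x)f(x,y)\,dx. \tag{4}
$$
Each $\varphi^{(i)}$ is symmetric, and it is square-integrable by Cauchy–Schwarz.

The Mecke formula gives $\mathbb EU(f)^2=\int f(x)\,\mathbb E[U(f)+\Delta_x]\,dx=f_0^2+\mathbb ET$. We thus recover the variance formula of [RS]:
$$
\operatorname{Var}U(f)=\mathbb ET=\sum_{i=1}^nc_{n,i}\int f_i^2. \tag{5}
$$
To justify these computations, carry them out first for $|f|$. All terms are then nonnegative, and the result is finite because $\mu$ is finite. This gives absolute convergence for signed $f$.

*Step 2: apply Stein's lemma.* From now on $\Delta_x$ and $T$ refer to $f=h$. Put $W=\widetilde F$ and take $g$ as in Stein's lemma. The Mecke formula, the identity $\mathbb EF=\int h$ and Taylor's formula give
$$
\mathbb E[Wg(W)]=\frac1\sigma\int h(x)\,\mathbb E\Big[g\Big(W+\frac{\Delta_x}\sigma\Big)-g(W)\Big]dx
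=\frac{\mathbb E[g'(W)\,T]}{\sigma^2}+R,
$$
where $|R|\le\sigma^{-3}\int|h(x)|\,\mathbb E\Delta_x^2\,dx$. Since $\mathbb ET=\sigma^2$ and $|g'|\le1$,
$$
d_W(W,N)\le\frac1{\sigma^3}\int|h(x)|\,\mathbb E\Delta_x^2\,dx+\frac{\sqrt{\operatorname{Var}T}}{\sigma^2}. \tag{6}
$$

*Step 3: bound the two errors.* Both $\Delta_x$ and $T$ are sums of U-statistics, so (5) controls their second moments. In the sums below, $x\in Z^i$, $y\in Z^j$ and $i+j\le k$. We use the identities
$$
\int H_{i+j}(x,y)\,dy=H_i(x),\qquad\int H_{i+j}(x,y)\,dx=H_j(y). \tag{7}
$$

The $j$-th marginal of $h(x,\cdot)$ is bounded in modulus by $H_{i+j}(x,\cdot)$. So (3) and (5) give
$$
\begin{aligned}
\int|h(z)|\,\mathbb E\Delta_z^2\,dz
&\lesssim\sum_{i\ge1,\,j\ge0}\iint H_i(x)\,H_{i+j}(x,y)^2\,dx\,dy\\
&\le\sum_{i\ge1,\,j\ge0}\iint\big[H_i(x)^2+H_{i+j}(x,y)^2\big]H_{i+j}(x,y)\,dx\,dy\ \lesssim\ L_3 .
\end{aligned}
$$
The terms with $j=0$ account for the squared means. The last line uses $ab\le a^2+b^2$ and then (7).

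The $j$-th marginal of $\varphi^{(i)}$ is bounded in modulus by $\int H_i(x)H_{i+j}(x,\cdot)\,dx$. So (4) and (5) give
$$
\begin{aligned}
\operatorname{Var}T
&\lesssim\sum_{i,j\ge1}\int\Big(\int H_i(x)\,H_{i+j}(x,y)\,dx\Big)^2dy\\
&\le\sum_{i,j\ge1}\iint H_i(x)^2H_j(y)\,H_{i+j}(x,y)\,dx\,dy\\
&\le\sum_{i,j\ge1}\iint\big[H_i(x)^3+H_j(y)^3\big]H_{i+j}(x,y)\,dx\,dy\ \lesssim\ L_4 .
\end{aligned}
$$
The second line is Cauchy–Schwarz for the measure $H_{i+j}(x,y)\,dx$, whose mass is $H_j(y)$. The last line uses $a^2b\le a^3+b^3$ and then (7).

Inserting the two bounds into (6) completes the proof. ∎

## 3. Proof of Theorem 1

The dilated process $\alpha\eta_\lambda$ is Poisson on $Z=\alpha X\times M$ with intensity $\mu=m\rho$, and $F_\lambda=U(h)$ for this process. Put $V=\ell(\alpha X)=\alpha^d\ell(X)$.

Let $f$ be stationary on $Y^n$ with $\langle|f|\rangle<\infty$. Measuring positions relative to the first point gives
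$$
\frac1V\int_{Z^n}f\,d\rho^n=\langle fw_\alpha\rangle,\qquad
w_\alpha=\frac{\ell\big(\bigcap_{j=1}^n(X-t_j/\alpha)\big)}{\ell(X)}\in[0,1].
$$
Translation is continuous in $L^1(\mathbb R^d)$, so $w_\alpha\to1$ pointwise as $\alpha\to\infty$. Using dominated convergence for the limit, we get
$$
\frac1V\int_{Z^n}|f|\,d\rho^n\le\langle|f|\rangle,\qquad
\lim_{\alpha\to\infty}\frac1V\int_{Z^n}f\,d\rho^n=\langle f\rangle. \tag{8}
$$
In particular, (H) implies $h\in L^2(\mu^k)$.

**(a)** By (5),
$$
\sigma^2=V\sum_{i=1}^kc_{k,i}\,m^{2k-i}a_i(\alpha),\qquad
a_i(\alpha)=\frac1V\int_{Z^{2k-i}}h(x,y)h(x,y')\,d\rho^{2k-i}\ge0,
$$
where $x\in Z^i$ and $y,y'\in Z^{k-i}$. The integrand is stationary, and its modulus has integral per unit volume $\langle(P_i|h|)^2\rangle<\infty$. By (8), $a_i(\alpha)\to\langle(P_ih)^2\rangle$. This proves the upper bound in (1).

The term $i=k$ gives $\sigma^2\ge cVm^k$ for some $c>0$ and all large $\lambda$. This proves the lower bound when $\limsup m<\infty$. If $\langle(P_1h)^2\rangle>0$, the term $i=1$ also gives $\sigma^2\ge cVm^{2k-1}$, and the lower bound again follows.

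If neither condition holds, then $\sigma^2/(Vm^{2k-1})\to0$ along a sequence on which $m\to\infty$. So (1) fails.

**(b)** Put $v=V\min(m,m^k)$ and $b=\max(1,m^{k-1})$. Then (1) says that $\sigma^2\asymp vb^2$.

Condition (H) also holds for $p=3$, since $u^3\le u^2+u^4$. Moreover $H_i\le m^{k-i}P_i|h|$. Hence (8) gives, for $p=3,4$,
$$
L_p\le V\sum_{i=1}^km^{p(k-i)+i}\big\langle(P_i|h|)^p\big\rangle\le CV\max\big(m^k,m^{p(k-1)+1}\big)=Cvb^p.
$$
By Theorem 2,
$$
d_W(\widetilde F_\lambda,N)\le C'\Big(\frac{vb^3}{(vb^2)^{3/2}}+\frac{(vb^4)^{1/2}}{vb^2}\Big)=2C'v^{-1/2},
$$
which is (2). ∎

## 4. Two examples concerning the hypotheses

**Non-degeneracy cannot be omitted.** Take $k=2$, uniform marks $a\in\{-1,1\}$ and $h=a_1a_2\mathbf 1\{|t_1-t_2|\le1\}$. This bounded, finite-range kernel satisfies the printed hypotheses of [LP2, Theorem 6.2]. Its first marginal vanishes on every window, so $\operatorname{Var}F_\lambda\asymp\alpha^dm^2$. When $m\to\infty$, formula (1) would instead give $\alpha^dm^3$.

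**Condition (H) is strictly weaker than rapid decrease.** Take $k=2$, marks $r\ge1$ with $\nu((r,\infty))=r^{-d}$, and $h=\mathbf 1\{|t_1-t_2|\le\min(r_1,r_2)\}$. This is the network model of [LP2, §8.2].

Put $u(t)=\min(1,|t|^{-d})$. Then $\langle h^p\rangle=\int u^2<\infty$. Also $P_1h$ is a constant multiple of $1+d\log r$, which has all moments. So (H) holds. On the other hand, for every probability density $\kappa$, Cauchy–Schwarz gives $\int u^2/\kappa\ge(\int u)^2=\infty$. So $h$ is not rapidly decreasing.

## Appendix. The two companion theorems of [LP2]

Nothing above depends on this appendix. The other two general limit theorems of [LP2] involve multiple Wiener–Itô integrals $I_q$ in their statements, so here we use the standard theory of those integrals. The only new point is a short replacement for [LP2, Lemma 4.9].

### A.1. Finite chaos expansions ([LP2, Theorem 5.1])

Keep $Z$, $\mu$ and $V$ from Section 3, with $\alpha\to\infty$. Let $F=\sum_qI_q(f_q)$, with $q$ in a fixed finite set of positive integers and $f_q$ symmetric. Suppose that
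$$
|f_q|\le\gamma_qg_q,\qquad \int_{Z^q}f_q^2\,d\rho^q\sim\gamma_q^2\int_{Z^q}g_q^2\,d\rho^q.
$$
Here $f_q$ and $\gamma_q>0$ may depend on $\lambda$. The functions $g_q\ge0$ are fixed, stationary and nonzero, and for a probability density $0<\kappa\le1$ they satisfy
$$
A_e(g_q):=\Big\langle g_q^e\prod_{j\ge2}\kappa(t_j-t_1)^{-1}\Big\rangle<\infty\qquad(e=2,4).
$$
We may take $g_q$ symmetric, by minimizing over permutations of its arguments.

Put $s_q=\gamma_q^2m^q$. The isometry and (8) give $\sigma^2\sim V\sum_qq!\,s_q\langle g_q^2\rangle$. The distance bound of the theorem reads
$$
d_W(\widetilde F,N)\le C\sigma^{-2}\sqrt{V\Omega},\qquad\Omega=\max s_ps_qm^{l-r}. \tag{9}
$$
The maximum is over $1\le l\le r\le p\le q$ with $l<q$, and over $l=0$, $r=p=q$.

Recall that $(f\star_r^lg)(x,x',y)=\int f(x,y,z)g(x',y,z)\,dz$, with $z\in Z^l$ and $y\in Z^{r-l}$. We claim that, with integrals against $\mu$,
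$$
\|f_p\star_r^lf_q\|_2^2\le CVs_ps_qm^{l-r}\qquad(1\le r\le p\le q,\ \ 0\le l\le r,\ \ l<q). \tag{10}
$$
After extracting the powers of $\gamma$ and $m$, it suffices to show $\|g_p\star_r^lg_q\|_2^2\le CV$ with integrals against $\rho$. Below, differences of points mean differences of their positions.

If $l=r$, then $x'$ is nonempty, and Cauchy–Schwarz gives
$$
(g_p\star_r^rg_q)(x,x')^2\le\int g_p(x,z)^2\kappa(z_1-x_1')\,dz\cdot\int\frac{g_q(x',z)^2}{\kappa(z_1-x_1')}\,dz.
$$
Integrating first over $x$ and then over $x'$ gives at most $\langle g_p^2\rangle\,VA_2(g_q)$.

If $l<r$, Cauchy–Schwarz in $z$ bounds the squared norm by $\int G_pG_q$, where $G_q(y)=\int g_q(y,u)^2\,du$. By Cauchy–Schwarz again,
$$
G_q(y)^2\le\int g_q(y,u)^4\prod_j\kappa(u_j-y_1)^{-1}\,du.
$$
Hence $\int G_q^2\le VA_4(g_q)$, and likewise for $p$. This proves (10).

The passage to (9) is the usual one [LP1]. With $J_q(x)=I_{q-1}(f_q(x,\cdot))$, Theorem 4.1 of [RS] states that
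$$
\sigma^2d_W(\widetilde F,N)\le C\sum_{p\le q}\Big(\operatorname{Var}\int J_pJ_q\,d\mu\Big)^{1/2}+C\sum_q\Big(\int\mathbb EJ_q^4\,d\mu\Big)^{1/2}.
$$
The product formula [DP, Proposition 2.1] writes $J_p(x)J_q(x)$ as a fixed linear combination of the multiple integrals of $f_p(x,\cdot)\star_r^lf_q(x,\cdot)$, for $0\le l\le r<p$. It requires these kernels to be square-integrable. Their squared norms integrate in $x$ to $\|f_p\star_{r+1}^lf_q\|_2^2$, which is finite by (10). Since $\mu$ is finite, this justifies both the formula and its integration in $x$.

By the isometry, each variance is therefore at most a constant times the sum of $\|f_p\star_{r+1}^{l+1}f_q\|_2^2$ over the indices with $l+1<q$. Each integrated fourth moment is at most a constant times the sum of $\|f_q\star_{r+1}^lf_q\|_2^2$. By (10), all these terms are $O(V\Omega)$. For the second kind, note that $s_q^2m^{-j}\le\Omega$ for $1\le j\le q$, because $\Omega\ge s_q^2m^{-q}$ always and $\Omega\ge s_q^2$ when $q\ge2$. This proves (9).

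### A.2. Fixed kernels ([LP2, Theorem 7.3])

Let $\alpha=1$, and let $h\ne0$ be any symmetric square-integrable kernel on $Z^k$. Denote by $h_i$ its marginals with respect to $\rho|_Z$, and let $q\ge1$ be minimal with $h_q\ne0$. By (5),
$$
\operatorname{Var}F_\lambda\sim c_{k,q}\|h_q\|_2^2\,\lambda^{2k-q}.
$$
The expansion $F_\lambda-\mathbb EF_\lambda=\sum_{i=1}^k\binom ki\lambda^{k-i}I_i(h_i)$ of [RS, Lemma 3.5] gives
$$
\lambda^{q/2-k}(F_\lambda-\mathbb EF_\lambda)=\tbinom kq\lambda^{-q/2}I_q(h_q)+O_{L^2}(\lambda^{-1/2}).
$$

If $q=1$, apply (6) to $U(h_1)$, for which $T$ is constant and $\Delta_x=h_1(x)$. This gives $d_W(\widetilde F_\lambda,N)=O(\lambda^{-1/2})$ provided $h_1\in L^3$. The proof in [LP2] also uses this condition.

For every $q$, the variable $\lambda^{-q/2}I_q(f)$ converges in law to the multiple integral of $f$ against a Gaussian measure with control $\rho$. This is classical; compare Dynkin and Mandelbaum [DM]. For step functions built from products of disjoint sets, it follows from the central limit theorem for independent Poisson variables. It extends to all symmetric $f\in L^2$ by density, since both integrals have $L^2$ norm $\sqrt{q!}\,\|f\|_2$. Taking $f=\binom kqh_q$ identifies the limit.
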